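\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ee}{\mathbf e}
\newcommand{\wbar}{\overline w}

\begin{document}

\title{The classification of stable Kneser test graphs}
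\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $T$ is a homotopy test graph if $\chi(G)\ge\chi(T)+r$ whenever the
complex $\Hom(T,G)$ is $(r-1)$-connected. We prove that the stable Kneser
graph $SG_{n,k}$ is a homotopy test graph if and only if $n=1$, or $k\le2$,
or $k=4$ and $n$ is even. Schultz had shown that these graphs are test
graphs. The converse was known for $k\equiv3\pmod4$ and, apart from the
families $SG_{2s+1,4}$ and $SG_{2s,8}$, for $n$ beyond an unspecified bound
depending on~$k$.

We also decide the question for each degree of connectivity. For all $n\ge2$
and $k,r\ge1$, the inequality $\chi(G)\ge k+r+2$ holds for every $G$ with
$\Hom(SG_{n,k},G)$ $(r-1)$-connected if and only if the $r$-th dual
Stiefel--Whitney class of a certain representation of the dihedral group is
non-zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
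Lov\'asz's solution of Kneser's conjecture \cite{lovasz} bounds the chromatic
number of a graph $G$ in terms of the connectivity of a complex, which can be
taken to be $\Hom(K_2,G)$. Babson and Kozlov \cite{bk1} studied which other
graphs can play the part of~$K_2$.

\begin{defn}
For a graph $T$ and $r\ge0$ let $\chi_r(T)$ be the least chromatic number of
a loopless graph $G$ such that $\Hom(T,G)$ is $(r-1)$-connected. The graph
$T$ is a \emph{homotopy test graph} if $\chi_r(T)\ge\chi(T)+r$ for all~$r$.
\end{defn}

Complete graphs \cite{bk1} and odd cycles \cite{bk2} have this property,
while Hoory and Linial \cite{hl} found a graph that does not. Complete graphs
and odd cycles are the cases $n=1$ and $k=1$ of the following family.

\begin{defn}
Let $n\ge1$, $k\ge0$, $m=2n+k$. By a \emph{stable set} we mean an $n$-element
subset of $\Z_m$ without two consecutive elements. The \emph{stable Kneser
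graph} $SG_{n,k}$ has the stable sets as vertices and the disjoint pairs as
edges.
\end{defn}

Schrijver \cite{schrijver} proved that $SG_{n,k}$ is vertex critical with
chromatic number $k+2$. For $n\ge2$ and $k\ge1$ its automorphism group is the
dihedral group $D_{2m}$ of order $2m$, as shown by Braun \cite{braun}.
Schultz related the test graph property to a $(k+1)$-dimensional
representation $W_{n,k}$ of this group and to the dual Stiefel--Whitney
classes $\wbar_r(\xi_{n,k})$ of the associated bundle. He obtained the
following.

\begin{thm}[Schultz \cite{sg}]\label{thm:known}
If $k\le2$, or if $k=4$ and $n$ is even, then $SG_{n,k}$ is a homotopy test
graph. If $k\notin\{0,1,2,4,8\}$, or if $k=8$ and $n$ is odd, then it is not,
provided that $n$ is sufficiently large in terms of~$k$.
\end{thm}

The threshold for $n$ comes from a compactness argument. In a sequel
\cite{paths}, Schultz removed it for $k\equiv3\pmod4$ by showing that
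$\chi_1(SG_{n,k})=k+2$ for all $n\ge2$. We know of no further progress. This
leaves the graphs $SG_{2s+1,4}$ and $SG_{2s,8}$ undecided for all $s\ge1$,
and it leaves an unspecified range of $n$ for every $k\ge5$ with
$k\not\equiv3\pmod4$.

\subsection{Short overview}
We settle all remaining cases. To show that $SG_{n,k}$ is not a test graph,
one needs a highly connected equivariant family of colourings with few
colours. In \cite{sg} such families are pulled back from a Borsuk graph,
which forces $n$ to be large. We build them instead from colourings in which
every colour class consists of stable sets through a common point. These form
a complex that maps both to the complex of all colourings and to a Stiefel
manifold. Our main work is to prove that, in the critical dimension, the two
maps kill the same spheres. The problem then becomes one about vector
bundles, which we solve.

\subsection{Detailed overview and results}
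Put $N=k+r+1$. In Section~\ref{sec:complex} we define an $(r-1)$-dimensional,
$(r-2)$-connected complex $X$ and equivariant maps
\[
\Hom(SG_{n,k},K_N)\xleftarrow{\ \kappa\ }X\xrightarrow{\ \lambda\ }\St,
\]
where $\St$ is homotopy equivalent to the Stiefel manifold of $(k+1)$-frames
in $\R^{k+r}$. Three explicit homotopies of colourings are given in
Section~\ref{sec:homotopies}. In Section~\ref{sec:group} they are used to
show that the image of $\pi_{r-1}(X)$ under $\kappa$ is cyclic for $r\ge2$.
This leads to:

\begin{thm*}[\ref{thm:compare}]
Let $n\ge2$ and $k,r\ge1$. The map $\lambda$ is $(r-1)$-connected. A map
$\Sph^{r-1}\to X$ becomes null-homotopic under $\kappa$ if and only if it
does so under~$\lambda$.
\end{thm*}

The case $r=1$ is close to the result of \cite{paths} that even permutations
of the colours can be realized by paths of colourings. A link between
colouring complexes and Stiefel manifolds is also known from the
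homeomorphism of $\Hom(C_5,K_N)$ with the manifold of $2$-frames in
$\R^{N-1}$, conjectured by Csorba and proved in \cite{c5}.

For odd $r\ge3$ the obstruction to the bundle problem has twisted integer
coefficients, and this case is not treated in \cite{sg}. We show that the
obstruction is nevertheless detected modulo~$2$, and obtain:

\begin{thm*}[\ref{thm:main}]
Let $n\ge2$ and $k,r\ge1$. Then $\chi_r(SG_{n,k})\le k+r+2$, with equality if
and only if $\wbar_r(\xi_{n,k})\ne0$.
\end{thm*}

The `if' direction is Schultz's. The calculations of Section~\ref{sec:calc}
now complete the classification.

\begin{thm*}[\ref{thm:class}]
The graph $SG_{n,k}$ is a homotopy test graph if and only if $n=1$, or
$k\le2$, or $k=4$ and $n$ is even. In every other case
$\chi_r(SG_{n,k})<k+r+2$ for infinitely many~$r$.
\end{thm*}

The two families that were undecided even for large $n$ turn out to fail only
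narrowly.

\begin{cor*}[\ref{cor:families}]
Let $k=4$ and $n\ge3$ odd, or $k=8$ and $n$ even, and let $r\ge1$. Then
$\chi_r(SG_{n,k})$ equals $k+r+1$ if this number is a power of~$2$, and
$k+r+2$ otherwise.
\end{cor*}

\section{Graphs and complexes}\label{sec:prelim}
Up to the end of Section~\ref{sec:test} we fix $n\ge2$ and $k,r\ge1$, and
write
\[
m=2n+k,\qquad N=k+r+1,\qquad T=SG_{n,k},\qquad\Gamma=D_{2m}.
\]
The group $\Gamma$ acts on $\Z_m$ from the right, generated by $i\mapsto i+1$
and $i\mapsto-i$. The elements of $[N]=\{1,\dots,N\}$ are called
\emph{colours}. We let $E_r\Gamma$ be the join of $r+1$ copies of $\Gamma$, a
free $(r-1)$-connected $\Gamma$-complex of dimension~$r$. Numbers in
references to \cite{sg} are those of the preprint of March 2010.

\subsection{Complexes of colourings}
An element of the poset $\Hom(T,K_N)$ assigns a non-empty set of colours to
each stable set, such that adjacent stable sets get disjoint sets of colours.
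The order is by inclusion. This is the face poset of the complex $\HH$ whose
points are the families $(h_S)_{S\in V(T)}$ of probability vectors in $\R^N$
in which $h_S$ and $h_{S'}$ have disjoint supports for adjacent $S$, $S'$.

Let $g$ be an order preserving map from the face poset of a regular cell
complex $Z$ to $\Hom(T,K_N)$. A map $Z\to\HH$ is \emph{carried} by $g$ if it
sends each closed cell $f$ into the closed cell $g(f)$. As the cells of $\HH$
are convex, such maps exist and any two are homotopic. Call $g$ and $g'$
\emph{compatible} if their pointwise union also takes values in
$\Hom(T,K_N)$. Maps carried by compatible $g$ and $g'$ are both carried by
the union, so they are homotopic.

We will use that $\Hom(K_j,K_N)$ is $(N-j-1)$-connected \cite{bk1}, and the
following form of Quillen's fibre lemma \cite{quillen}.

\begin{lem}\label{lem:fibre}
Let $\phi\colon P\to P'$ be an order preserving map of finite posets. If the
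join $P'_{<p}*\phi^{-1}(P'_{\ge p})$ is $(d-1)$-connected for all $p\in P'$,
then $\phi$ is $d$-connected.
\end{lem}

\begin{proof}
Order $P'\sqcup P$ by putting $p<x$ if $p\le\phi(x)$. This poset deformation
retracts to $P'$ by $\phi$. It is obtained from $P$ by adding the elements of
$P'$ in increasing order, and adding $p$ cones off the join in question.
\end{proof}

\subsection{The dihedral representation}
Let $\zeta=e^{\pi\sqrt{-1}/m}$. For $j\in\Z_m$ put
\[
u_j=\begin{cases}
(-1)^j(1,\zeta^{2j},\zeta^{4j},\dots,\zeta^{kj})\in\R\times\C^{k/2},
 &k\text{ even},\\
(-1)^j(\zeta^j,\zeta^{3j},\dots,\zeta^{kj})\in\C^{(k+1)/2},&k\text{ odd}.
\end{cases}
\]
In either case we denote the ambient Euclidean space of dimension $k+1$ by
$W=W_{n,k}$, and its unit sphere by $\Sph(W)$. The next statement is the
equivariant form of the B\'ar\'any--Schrijver construction
\cite{barany,schrijver}.

\begin{prop}[{\cite[Sections 3--5]{sg}}]\label{prop:vectors}
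\leavevmode
\begin{enumerate}
\item[(a)] $\Gamma$ acts orthogonally on $W$ with $u_i\gamma=u_{i\gamma}$.
\item[(b)] Any $k+1$ of the $u_i$ are linearly independent, and
$0\in\conv\{u_0,\dots,u_{k+1}\}$.
\item[(c)] For every $x\in\Sph(W)$ there is a stable set $S$ with
$\langle x,u_i\rangle>0$ for all $i\in S$.
\item[(d)] For every stable set $S$ there is an $x\in W$ with
$\langle x,u_i\rangle>0$ for all $i\notin S$.
\end{enumerate}
\end{prop}

Let $\xi_{n,k}$ be the vector bundle $W\times_\Gamma E\Gamma\to B\Gamma$, and
let $\wbar_r(\xi_{n,k})\in H^r(\Gamma;\Z_2)$ be the degree $r$ part of the
inverse of its total Stiefel--Whitney class. We rely on two more results of
Schultz. The first is \cite[Thm~10.1]{sg}, which applies because of the
theorems of Schrijver and Braun quoted above. The second is
\cite[Prop.~8.1 and the proof of Cor.~8.4]{sg}.

\begin{thm}\label{thm:crit}
For every $s\ge1$ we have $\chi_r(T)\le s$ if and only if there is a
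$\Gamma$-map $E_r\Gamma\to\Hom(T,K_s)$.
\end{thm}

\begin{thm}\label{thm:lower}
If $\wbar_r(\xi_{n,k})\ne0$, then $\chi_r(T)\ge k+r+2$.
\end{thm}

\section{A complex of special colourings}\label{sec:complex}
In this section we define $X$, $\kappa$ and $\lambda$, determine the
connectivity of $X$, and find generators for its homology.

\subsection{Balanced sets}
Call $J\subset\Z_m$ \emph{balanced} if $0\in\conv\{u_j\colon j\in J\}$, and
let $\BB$ be the poset of balanced sets. By
Proposition~\ref{prop:vectors}(d), \emph{a balanced set meets every stable
set}. By (b) and Carath\'eodory's theorem, the minimal balanced sets have
$k+2$ elements, and for balanced $J$ the origin is an interior point of
$\conv\{u_j\colon j\in J\}$. Hence
\[
Q_J=\Bigl\{\mu\in\R_{\ge0}^J\colon\sum\mu_j=1,\ \sum\mu_ju_j=0\Bigr\}
\]
is a polytope of dimension $|J|-k-2$ which contains a point with all
coordinates positive. The assignment $J\mapsto Q_J$ identifies $\BB$ with the
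poset of non-empty faces of $Q=Q_{\Z_m}$, a polytope of dimension $2n-2$. One
of the minimal balanced sets is
\[
J_0=\{0\}\cup L,\qquad\text{where }L=\{1,\dots,k+1\}.
\]

\subsection{The complex and its two maps}
Let $\Z_m^{*N}$ be the $N$-fold join of the discrete set $\Z_m$. Its
simplices are the non-empty partial maps $f$ from $[N]$ to $\Z_m$. Its points
are the non-negative matrices $y=(y_{c,i})_{c\in[N],\,i\in\Z_m}$ with total
sum $1$ and at most one non-zero entry in each row.

\begin{defn}
We put
\[
X=\Bigl\{y\in\Z_m^{*N}\colon\sum_{c,i}y_{c,i}u_i=0\Bigr\},
\qquad X_J=X\cap J^{*N}.
\]
For a family $\ee=(e_c)_{c\in[N]}$ of two-element subsets of $\Z_m$ we put
$X_\ee=X\cap(e_1*\dots*e_N)$. We regard $\ee$ as a multigraph with vertex set
$\bigcup_ce_c$.
\end{defn}

The set $X$ meets the open simplex $f$ exactly if $\im f$ is balanced, and
then the intersection is transversal. So $X$ is a polyhedral complex with one
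cell of dimension $|\dom f|-k-2$ for each such $f$. In particular
$\dim X=r-1$.

Let $\R^N_0\cong\R^{k+r}$ be the space of vectors with coordinate sum zero,
and let $\St$ be the space of injective linear maps $W\to\R^N_0$.

\begin{defn}
The map $\kappa\colon X\to\HH$ is given by letting $\kappa(y)_S$ be the
probability vector proportional to $(\sum_{i\in S}y_{c,i})_{c\in[N]}$. The
map $\lambda\colon X\to\St$ is given by
\[
\lambda(y)(x)=\Bigl(\sum_iy_{c,i}\langle x,u_i\rangle\Bigr)_{c\in[N]}.
\]
\end{defn}

Both maps are well defined, since a balanced set meets every stable set and
its vectors span~$W$. They are equivariant for the actions
$(\gamma y)_{c,i}=y_{c,i\gamma}$, $(\gamma h)_S=h_{S\gamma}$ and
$(\gamma\ell)(x)=\ell(x\gamma)$ on $X$, $\HH$ and $\St$. The map $\kappa$ is
carried by the poset map
\[
\bar\kappa(f)(S)=f^{-1}(S).
\]

\subsection{Connectivity and homology}

\begin{lem}\label{lem:conn}
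Let $J$ be balanced. Then $X_J$ is $(r-2)$-connected. So is $X_\ee$, if $\ee$
is a connected multigraph with vertex set~$J$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:fibre} with $d=r-1$ to the map $f\mapsto\im f$ from
the face poset to the contractible poset $\BB_{\le J}$. For $I\in\BB_{\le J}$
the poset $\BB_{<I}$ is a sphere of dimension $|I|-k-3$. It is therefore
enough to show that $P_I=\{f\colon\im f\supset I\}$ is $(N-|I|-1)$-connected.

In the case of $X_J$, restricting $f$ to $f^{-1}(I)$ deformation retracts
$P_I$ to a copy of $\Hom(K_{|I|},K_N)$.

In the case of $X_\ee$, identify $e_1*\dots*e_N$ with the boundary of the
cross-polytope in $\R^N$, so that the two signs of the coordinate $t_c$
select the two ends of the edge $e_c$. As $P_I$ is an upper set of faces, it
is homotopy equivalent to the open set $O\subset\R^N$ of all $t$ which select
an end at every vertex in~$I$. The definition of $O$ also makes sense for
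multigraphs with loops. Contract an edge $e_c$ that is not a loop, and put
the new vertex into $I$ if and only if both ends were in~$I$. Forgetting
$t_c$ maps the open set $O$ onto the corresponding set for the contracted
multigraph. The fibres are convex, so this is a homotopy equivalence. After
contracting a spanning tree we are left with one vertex and $N-|J|+1$ loops.
Thus $O\simeq\Sph^{N-|J|}$ if $I=J$, and $O$ is contractible otherwise.
\end{proof}

Let $\mathcal A_J\subset J^{*N}$ be the subcomplex of simplices whose image
is not balanced. For $N=k+2$ this is an avoiding complex in the sense of
Adiprasito et al.\ \cite{avoid}. An orientation of $W$ coorients the cells of
$X_J$ in their simplices. This identifies the integral cellular chain complex
of $X_J$ with the chain complex of the pair $(J^{*N},\mathcal A_J)$, shifted
by $k+1$. Write $\Lambda_J=\widetilde H_0(J)$ for the group generated by the
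differences $[a]-[b]$, $a,b\in J$. We obtain a homomorphism
\[
\Phi\colon\Lambda_J^{\otimes N}=H_{N-1}(J^{*N})\longrightarrow
H_{N-1}(J^{*N},\mathcal A_J)\cong H_{r-1}(X_J),
\]
which is natural for inclusions of sets~$J$. It sends
$\bigotimes_c([a_c]-[b_c])$ to a cycle in $X_\ee$, where $e_c=\{a_c,b_c\}$.

\begin{lem}\label{lem:onto}
If $r\ge2$ and $J$ is balanced, then $\Phi$ is surjective.
\end{lem}

\begin{proof}
We have to show that $H_{N-2}(\mathcal A_J)=0$. Let $\Delta$ be the
simplicial complex of unbalanced subsets of~$J$. It is the nerve of the
covering of $\Sph(W)$ by the open hemispheres centred at the directions of
the $u_j$, $j\in J$, so $\Delta\simeq\Sph^k$. Under
$\im\colon\mathcal A_J\to\Delta$ the preimage of the closed simplex $I$ is
$I^{*N}$, which is $(N-2)$-connected. By Lemma~\ref{lem:fibre} for the
opposite orders, this map is $(N-1)$-connected. Hence
$H_{N-2}(\mathcal A_J)\cong H_{N-2}(\Sph^k)$, and $N-2>k$.
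\end{proof}

\section{Homotopies of colourings}\label{sec:homotopies}
We describe three ways of deforming $\kappa$ on subcomplexes of~$X$. The
first will allow us to pass from a face of $Q$ to its vertices, the second
compares neighbouring vertices, and the third deals with the vertex~$J_0$.

\begin{lem}\label{lem:A}
Let $q\in\Z_m$, let $\varphi\colon[N]\to\Z_m\setminus\{q\}$ have balanced
image, and put $e_c=\{q,\varphi(c)\}$. Then $\kappa|X_\ee$ is
null-homotopic.
\end{lem}

\begin{proof}
Put $g(f)(S)=\varphi^{-1}(S)$ if $q\in S$, and $g(f)(S)=f^{-1}(S)$ otherwise.
Of two adjacent vertices $S$, $S'$ at least one, say $S'$, does not
contain~$q$. A colour $c\in f^{-1}(S')$ then has $f(c)=\varphi(c)\in S'$, so
it lies neither in $f^{-1}(S)$ nor in $\varphi^{-1}(S)$. Hence $g$ is
compatible with~$\bar\kappa$. Moreover $g(f)$ lies below the element
$S\mapsto\varphi^{-1}(S)$ of $\Hom(T,K_N)$, which does not depend on~$f$.
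\end{proof}

\begin{lem}\label{lem:B}
Let $Q_U$ be an edge of $Q$ and $Q_J$ one of its vertices. Then there is a
retraction $\tau\colon X_U\to X_J$ with $\kappa\tau\simeq\kappa|X_U$. In
particular, for $r\ge2$ and $y\in X_J$,
\[
\kappa_*\pi_{r-1}(X_U,y)=\kappa_*\pi_{r-1}(X_J,y).
\]
\end{lem}

\begin{proof}
We can write $U=I\cup\{a,b\}$ and $J=I\cup\{a\}$, the other vertex of $Q_U$
being given by $I\cup\{b\}$. The image of a cell of $X_U$ is one of these
three sets. Replacing the value $b$ by $a$ is a retraction $\tau$ of face
posets, and hence of barycentric subdivisions. A stable set which misses $I$
contains both $a$ and $b$. Put
\[
g(f)(S)=\begin{cases}f^{-1}(S\cap I),&S\cap I\ne\emptyset,\\
f^{-1}(\{a,b\}),&S\cap I=\emptyset.\end{cases}
\]
These sets are non-empty, and we have $g(f)\le\bar\kappa(f)$ and
$g(f)=g(\tau f)\le\bar\kappa(\tau f)$. This gives the homotopy. It follows
that $\ker\tau_*\subset\ker\kappa_*$, which implies the last assertion.
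\end{proof}

The next lemma is where $n\ge2$ is needed. For $r=1$ it says that certain
cyclic permutations of three colours can be realized by paths; compare
\cite[Section~4]{paths}.

\begin{lem}\label{lem:C}
Let $c_0$ be a colour, $\varphi\colon[N]\setminus\{c_0\}\to L$ a surjection,
and $1\le j\le k$. Put $e_{c_0}=\{j,j+1\}$ and $e_c=\{0,\varphi(c)\}$ for
$c\ne c_0$. Then $\kappa|X_\ee$ is null-homotopic.
\end{lem}

\begin{proof}
Every cell $f$ of $X_\ee$ has image $J_0$. Let
\[
R=\{k+3,k+5,\dots,m-1\},\qquad L'=L\setminus\{j,j+1\}.
\]
The set $R$ has $n-1\ge1$ elements. We divide the vertices of $T$ into four
types.
\begin{enumerate}
\item[I.] The set $S_0=\{k+2,k+4,\dots,m\}$. It is the only stable set
disjoint from~$L$, and $S_0\cap J_0=\{0\}$.
\item[II.] The sets $R\cup\{j\}$ and $R\cup\{j+1\}$. They are neighbours of
$S_0$, but not of each other.
\item[III.] The other neighbours of $S_0$. They are subsets of $L\cup R$ and
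do not contain both $j$ and $j+1$, so they meet~$L'$.
\item[IV.] All remaining vertices.
\end{enumerate}
Choose $c_1\in\varphi^{-1}(j)$ and define $g_1,\dots,g_5$ by the following
table of the sets $g_i(f)(S)$.
\[
\begin{array}{c|cccc}
&\text{I}&\text{II}&\text{III}&\text{IV}\\\hline
g_1&f^{-1}(0)&f^{-1}(S\cap L)&f^{-1}(S\cap L')&f^{-1}(S\cap L)\\
g_2&f^{-1}(0)&f^{-1}(S\cap L)&f^{-1}(S\cap L')&\varphi^{-1}(S\cap L)\\
g_3&f^{-1}(0)&\{c_0\}&f^{-1}(S\cap L')&\varphi^{-1}(S\cap L)\\
g_4&\{c_1\}&\{c_0\}&f^{-1}(S\cap L')&\varphi^{-1}(S\cap L)\\
g_5&\{c_1\}&\{c_0\}&\varphi^{-1}(S\cap L')&\varphi^{-1}(S\cap L)
\end{array}
\]
All entries are non-empty and order preserving in~$f$. We have
$g_1\le\bar\kappa$, and $g_5$ is constant. It remains to check that in the
union of two consecutive rows no colour occurs at adjacent vertices.

In rows 1 and 2 the colour $c_0$ occurs only at sets containing $f(c_0)$, and
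not at all if $f(c_0)$ is undefined. In rows 2 to 5 it occurs only at
vertices of type~II. So it causes no conflict.

A colour $c\ne c_0$ occurs in columns II to IV only at sets containing
$\varphi(c)$. A conflict would therefore involve $S_0$ and a vertex of type
II or~III. But the colours in $f^{-1}(0)$ are absent from columns II and III
in rows 1 to 4, and $c_1$ is absent from these columns in rows 3 to~5.
\end{proof}

\section{The image of the first homotopy group}\label{sec:group}
We now combine these homotopies to prove the following.

\begin{prop}\label{prop:cyclic}
If $r\ge2$, then the group $M=\kappa_*\pi_{r-1}(X)\subset\pi_{r-1}(\HH)$ is
cyclic, and it has order at most $2$ if $r$ is even. If $r=1$, then
$\kappa(X)$ meets at most two components of~$\HH$.
\end{prop}

We take a vertex of $X_{J_0}$ as base point and write
$M_0=\kappa_*\pi_{r-1}(X_{J_0})$.

\subsection{The calculation in homology}
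Let $r\ge2$. For balanced $J$ let $\NN_J\subset H_{r-1}(X_J)$ be the image
under the Hurewicz map of the kernel of $\kappa_*$ on $\pi_{r-1}(X_J)$.
Suppose that $\ee$ is a connected multigraph with vertex set $J$ and that
$\kappa|X_\ee$ is null-homotopic. By Lemma~\ref{lem:conn} every class in
$H_{r-1}(X_\ee)$ is spherical, so its image in $H_{r-1}(X_J)$ lies
in~$\NN_J$.

\begin{lem}\label{lem:reduce}
For balanced $J$, the group $H_{r-1}(X_J)$ is generated by $\NN_J$ and the
images of the groups $H_{r-1}(X_I)$, where $I\subset J$ is minimal balanced.
\end{lem}

\begin{proof}
We use induction on $|J|$. If $J$ is not minimal, choose $q\in J$ such that
$J\setminus\{q\}$ is balanced. By Lemma~\ref{lem:onto} the group is generated
by the classes $\Phi(\bigotimes_c([\varphi(c)]-[q]))$ with
$\varphi\colon[N]\to J\setminus\{q\}$. If $\varphi$ is surjective, this class
lies in $\NN_J$ by Lemma~\ref{lem:A}. Otherwise it comes from $X_{J'}$ for
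the proper subset $J'=\im\varphi\cup\{q\}$ of~$J$. Then either $X_{J'}$ is
empty or the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:vertex}
The group $H_{r-1}(X_{J_0})/\NN_{J_0}$ is cyclic. If $r$ is even, it has
order at most~$2$.
\end{lem}

\begin{proof}
The group is generated by the classes $z_\varphi$ of
$\Phi(\bigotimes_c([\varphi(c)]-[0]))$ with $\varphi\colon[N]\to L$. If
$\varphi$ is not surjective, then $z_\varphi=0$, since a balanced set has at
least $k+2$ elements.

Let $\varphi$ and $\varphi'$ be surjections which differ only at one
colour~$c_0$. Their common restriction to $[N]\setminus\{c_0\}$ is again
surjective. If $\varphi(c_0)=j$ and $\varphi'(c_0)=j+1$, then
$z_{\varphi'}-z_\varphi$ is represented by a cycle in the complex of
Lemma~\ref{lem:C} and hence is zero. Moving the value at $c_0$ in steps of
one, we get $z_\varphi=z_{\varphi'}$ for any two values. Now the surjections
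are the maximal cells of the connected complex $\Hom(K_{k+1},K_N)$. Two of
them with a common vertex agree on a set of colours that is mapped onto~$L$,
so they are joined by changes at one colour at a time. Therefore all
surjections give the same class~$z$.

Finally consider the tensor with $N$ factors
\[
([1]-[2])^{\otimes(r+2)}\otimes([3]-[1])\otimes\dots\otimes([k+1]-[1]).
\]
Its image under $\Phi$ is zero, because $L$ is not balanced. Expand it in the
basis $[l]-[0]$, $l\in L$. A term belongs to a surjection if and only if it
takes $3,\dots,k+1$ from the last $k-1$ factors and is not constant on the
first $r+2$. The coefficients of these terms add up to
$(1-1)^{r+2}-1-(-1)^{r+2}$. Hence $(1+(-1)^r)z=0$.
\end{proof}

\subsection{The case $r\ge3$}
All $X_J$ with balanced $J$ are simply connected. Base points can therefore
be moved inside $X$ without ambiguity, and $\pi_{r-1}(X_J)=H_{r-1}(X_J)$. By
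Lemma~\ref{lem:B} and the connectedness of the graph of~$Q$, the groups
$\pi_{r-1}(X_I)$ with minimal $I$ all have the image $M_0$. Thus $M=M_0$ by
Lemma~\ref{lem:reduce}, and Lemma~\ref{lem:vertex} finishes the proof.

\subsection{The case $r=2$}
Now $X$ is a graph and $N=k+3$. We have to exclude non-abelian phenomena.

\begin{lem}\label{lem:M0}
The group $M_0$ has order at most~$2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vertex} it suffices to show that $M_0$ is cyclic. A vertex
of $X_{J_0}$ places distinct colours on the elements of $J_0$ and leaves one
colour spare. For each $i\in J_0$ there is an edge at this vertex, labelled
$s_i$, which exchanges the colour on $i$ with the spare one. So $X_{J_0}$ is
the Cayley graph of the symmetric group on $J_0\cup\{\infty\}$ with respect
to the transpositions $(i\;\infty)$. Its fundamental group is the kernel
$F_0$ of the map from
\[
F=\langle s_0,\dots,s_{k+1}\mid s_i^2=1\rangle
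\]
to this symmetric group. Let $F_1\subset F_0$ consist of the words whose
loops become null-homotopic in~$\HH$, so that $M_0=F_0/F_1$. Permutations of
the colours commute with $\kappa$, preserve the labels, and are transitive on
the vertices of $X_{J_0}$. Hence $F_1$ does not depend on the base point and
is normal in~$F$.

Fix $l\in L$ and a vertex $y$ with spare colour $c_0$. Define
$\varphi\colon[N]\setminus\{c_0\}\to L$ by sending the colour on $0$ to $l$
and every other colour to its position in~$y$. Consider the words
\[
b_l=s_ls_0s_l,\qquad b_j=s_js_0s_ls_0s_j\quad(j\in L\setminus\{l\}).
\]
Each of them leads from $y$ to the vertex in which the colours on $0$ and $l$
are exchanged. Along the path $b_j$, $j\in L$, the colour $c_0$ is only ever
placed on $j$, and any other colour $c$ only on $0$ or $\varphi(c)$. So $b_j$
and $b_{j+1}$ both run in the complex of Lemma~\ref{lem:C}. It follows that
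all $b_j$ are equal in $F/F_1$, that is,
\begin{equation}\label{eq:rel}
s_j(s_0s_ls_0)s_j=s_ls_0s_l\qquad\text{for distinct }j,l\in L.
\end{equation}

We continue in $F/F_1$. Put $t_l=s_0s_l$ and
$z_l=t_l^3=(s_0s_ls_0)(s_ls_0s_l)\in M_0$. Conjugation by $s_0$ or $s_l$
inverts $z_l$. So does conjugation by any other $s_j$, since by
\eqref{eq:rel} it exchanges the two bracketed involutions. Thus
$\langle z_l\rangle$ is normal. Also \eqref{eq:rel} gives $z_l=(t_lt_j)^2$,
which is conjugate to $(t_jt_l)^2=z_j$. So all $z_l$ generate the same normal
subgroup $Z\subset M_0$.

The $t_l$ generate the subgroup of words of even length, which maps onto the
alternating group $A_{k+3}$ with kernel~$M_0$. Modulo $Z$ they satisfy
$t_l^3=(t_lt_j)^2=1$ for $j\ne l$. These relations on $k+1$ generators are
Carmichael's presentation of $A_{k+3}$, see \cite[6.3]{cm}. Hence $M_0=Z$.
\end{proof}

\begin{lem}
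We have $M=M_0$.
\end{lem}

\begin{proof}
For a vertex $y$ of $X$ with image $I$, put $M_y=\kappa_*\pi_1(X_I,y)$. Every
edge of $X$ lies in $X_U$ for some edge $Q_U$ of~$Q$. By Lemma~\ref{lem:B},
transport along an edge from $y$ to $y'$ therefore takes $M_y$ to $M_{y'}$.
Consequently $M_0$ is normal in $M$, and the surjection
$\psi\colon\pi_1(X)\to M/M_0$ kills all loops that are freely homotopic into
one of the~$X_U$.

The graph $X$ consists of the disjoint connected graphs $X_I$ for the
vertices $Q_I$ of $Q$, together with a non-empty set of edges from $X_I$ to
$X_{I'}$ for each pair of neighbouring vertices. Collapsing the $X_I$ and
identifying parallel edges gives the $1$-skeleton $Q^{(1)}$. On fundamental
groups this map is surjective, with kernel normally generated by loops in
the~$X_U$. So $\psi$ factors through $\pi_1(Q^{(1)})$.

Let $Q_J$ be a $2$-dimensional face, and join $X_J$ to the base point by a
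path. The restriction of $\psi$ to $\pi_1(X_J)$ factors through the
surjection onto $\pi_1(\partial Q_J)\cong\Z$, and hence through $H_1(X_J)$.
It vanishes on the generators listed in Lemma~\ref{lem:reduce}, so it is
trivial. Thus the boundary of $Q_J$ maps to $1$ in $M/M_0$. These boundaries
normally generate $\pi_1(Q^{(1)})$, so $M/M_0$ is trivial.
\end{proof}

\subsection{The case $r=1$}
Here $X$ is a finite set. By Lemma~\ref{lem:B} every component of $\HH$ that
meets $\kappa(X)$ meets $\kappa(X_{J_0})$. The points of $X_{J_0}$ are the
bijections $[N]\to J_0$. The complex of Lemma~\ref{lem:C} consists of two
bijections that differ by a $3$-cycle on $\{0,j,j+1\}$, and every such pair
occurs. These $3$-cycles generate the alternating group on $J_0$, so
$\kappa(X_{J_0})$ meets at most two components. This completes the proof of
Proposition~\ref{prop:cyclic}.\qed

\section{Stiefel manifolds}\label{sec:stiefel}
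The space $\St$ is $(r-2)$-connected. For $r=1$ it has two components. For
$r\ge2$ the group $\pi_{r-1}(\St)$ is $\Z$ if $r$ is odd and $\Z_2$ if $r$ is
even. It is generated by a family of frames in which $k$ vectors are fixed
and the last one runs through a sphere in a complement of their span
\cite[\S25]{steenrod}. For $r=1$ this family meets both components.

\begin{thm}\label{thm:compare}
The map $\lambda$ is $(r-1)$-connected. For a map
$g\colon\Sph^{r-1}\to X$, the composition $\kappa g$ is null-homotopic if and
only if $\lambda g$ is.
\end{thm}

We prove the first assertion and one direction of the second separately.

\begin{lem}\label{lem:lambda}
The map $\lambda$ is $(r-1)$-connected.
\end{lem}

\begin{proof}
Since $X$ and $\St$ are $(r-2)$-connected, it is enough to obtain the above
family from~$X$. Let $\mu$ be the single point of $Q_{J_0}$. The coordinates
$x_j=\mu_j\langle x,u_j\rangle$, $j\in J_0$, identify $W$ with the hyperplane
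$\sum x_j=0$. A point $y\in X_{J_0}$ amounts to probability vectors
$p_0,\dots,p_{k+1}\in\R^N$ with disjoint supports, where $\mu_jp_j$ is the
$j$-th column of~$y$. In these terms
\[
\lambda(y)(x)=x_1(p_1-p_0)+\sum_{j=2}^{k+1}x_j(p_j-p_0).
\]
Fix $p_2,\dots,p_{k+1}$ to be distinct standard basis vectors, and let $B$ be
the set of the other $r+1$ colours. The map $(p_0,p_1)\mapsto p_1-p_0$ is a
homeomorphism from the space of remaining choices to an $\ell_1$-sphere in
$\R^B_0\cong\R^r$. In the sum over $j\ge2$, move $p_0$ linearly to a fixed
probability vector supported in~$B$. The maps stay injective, as the
coordinates outside $B$ determine $x_2,\dots,x_{k+1}$. The result is a family
of the required form.
\end{proof}

\begin{lem}\label{lem:euler}
If $g\colon\Sph^{r-1}\to X$ is a map and $\kappa g$ is null-homotopic, then
so is $\lambda g$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:vectors}(c) there is a partition of unity
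$(\theta_S)_{S\in V(T)}$ on $\Sph(W)$ such that $\theta_S(x)>0$ implies
$\langle x,u_i\rangle>0$ for all $i\in S$. For $h\in\HH$ and $x\in\Sph(W)$
put
\[
\Psi(h,x)=\sum_S\theta_S(x)h_S-\sum_S\theta_S(-x)h_S.
\]
If $\theta_S(x)$ and $\theta_{S'}(-x)$ are both positive, then $S$ and $S'$
are adjacent. The two sums are therefore probability vectors with disjoint
supports. So $\Psi$ takes values in $\R^N_0\setminus\{0\}$, and it is odd
in~$x$. For $y\in X$, every non-zero coordinate of $\Psi(\kappa(y),x)$ has
the same sign as the corresponding coordinate of $\lambda(y)(x)$. Hence the
segment between these two vectors avoids~$0$. If $\kappa g$ is
null-homotopic, it follows that $(a,x)\mapsto\lambda(g(a))(x)$ extends to a
map
\begin{equation}\label{eq:ext}
D^r\times\Sph(W)\to\R^N_0\setminus\{0\}
\end{equation}
that is odd in~$x$.

For $r=1$, comparing degrees shows that the two isomorphisms
$\lambda(g(\pm1))$ have the same orientation, as required.

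For $r\ge2$ we count zeros, as in the comparison of linear and odd maps by
Haefliger and Hirsch \cite{hh}. Let $\eta$ be the sum of $k+r$ copies of the
canonical line bundle on the $(k+r)$-manifold $D^r\times\mathbb P(W)$. A map
$\Sph^{r-1}\to\St$ defines a nowhere vanishing section of $\eta$ on the
boundary. Count the zeros of a generic extension. If $r$ is even, we count
modulo~$2$. If $r$ is odd, then $\eta$ and the manifold have the same first
Stiefel--Whitney class, and we count with signs. This relative Euler number
is a homomorphism from $\pi_{r-1}(\St)$ to $\Z_2$ or $\Z$, respectively. In
suitable coordinates the generator sends $a\in\Sph^{r-1}$ to the map
$(x',t)\mapsto(x',ta)$, where $(x',t)\in\R^k\times\R$. The same formula with
$a\in D^r$ gives an extension with a single, transversal zero. So the
homomorphism is an isomorphism. By \eqref{eq:ext} it vanishes on
$\lambda g$.
\end{proof}

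\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $r\ge2$. By the two lemmas, $\lambda_*$ is the composition of $\kappa_*$
with a surjection $M\to\pi_{r-1}(\St)$. By Proposition~\ref{prop:cyclic} this
surjection is an isomorphism, so $\ker\kappa_*=\ker\lambda_*$. For $r=1$ we
get in the same way a surjection from the at most two components of $\HH$
that meet $\kappa(X)$ to the two components of $\St$, and it is a bijection.
\end{proof}

\section{Bundles and test graphs}\label{sec:test}

\subsection{The cohomology of the dihedral group}
We recall the following from \cite[Section~6 and Props.~7.2--7.4]{sg}. The
ring $H^*(\Gamma;\Z_2)$ is
\[
\Z_2[\alpha],\qquad\Z_2[\alpha,\beta],\qquad\Z_2[x,y,v]/(xy)
\]
for $m$ odd, $m\equiv2\pmod4$ and $m\equiv0\pmod4$, respectively. The class
$v$ has degree $2$, and the other generators have degree~$1$. In the last
case $x+y$ and $v$ are the Stiefel--Whitney classes of the standard
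$2$-dimensional representation, so that $\Sq^1v=(x+y)v$. With $k=2q$ for even
$m$, the total class $w(\xi_{n,k})$ is in the three cases
\begin{gather}
(1+\alpha)^{(k+1)/2},\label{eq:w1}\\
(1+\alpha)(1+\beta)^{\lceil q/2\rceil}
 \bigl((1+\alpha)(1+\alpha+\beta)\bigr)^{\lfloor q/2\rfloor},\label{eq:w2}\\
(1+y)(1+x+y+v)^{\lceil q/2\rceil}(1+x+y)^{\lfloor q/2\rfloor}.\label{eq:w3}
\end{gather}

Put $\omega=w_1(\xi_{n,k})$. Let $\delta$ be the Bockstein homomorphism from
cohomology with coefficients in $\Z_2$ to cohomology with integer
coefficients twisted by~$\omega$. Its reduction modulo $2$ is
$d=\Sq^1+\omega$.

\begin{lem}\label{lem:bock}
If $a\in H^i(\Gamma;\Z_2)$, $i>0$, and $da=0$, then $\delta a=0$.
\end{lem}

\begin{proof}
We show that $a$ is in the image of~$d$. It is then the reduction of a
twisted integral class, so $\delta a=0$.

The complex $(\Z_2[\alpha],\Sq^1)$ is exact in positive degrees, and
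$(\Z_2[\alpha],\Sq^1+\alpha)$ is exact. If $m\not\equiv0\pmod4$, then after a
linear change of generators our complex is one of these or a tensor product
of two of them.

If $m\equiv0\pmod4$, then $\omega\in\{x,y\}$ by \eqref{eq:w3}. By symmetry we
may assume $\omega=y$. For $i\ge1$ and $j\ge0$ we have
\[
d(x^iv^j)=(i+j)x^{i+1}v^j,\qquad d(y^iv^j)=(i+j+1)y^{i+1}v^j,
\]
and $d(v^j)$ is $yv^j$ for even $j$ and $xv^j$ for odd~$j$. So the monomials
fall into disjoint pairs $\{b,db\}$, and the complex is exact.
\end{proof}

\begin{prop}\label{prop:bundle}
If $\wbar_r(\xi_{n,k})=0$, then there is a $\Gamma$-map $E_r\Gamma\to\St$.
\end{prop}

\begin{proof}
For $r=1$ and for even $r$ this is the argument of \cite[Section~6]{sg}. Let
$\xi$ be the restriction of $\xi_{n,k}$ to the $r$-dimensional complex
$E_r\Gamma/\Gamma$. We need an embedding of $\xi$ into a trivial bundle of
rank $k+r$. If $r=1$, then $\xi$ is orientable and therefore trivial.

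Let $r\ge2$, and choose a bundle $\eta$ of rank $p>r$ with $\xi\oplus\eta$
trivial. There is a single obstruction to the existence of $p-r+1$
independent sections of~$\eta$. It is $w_r(\eta)$ if $r$ is even and
$\delta w_{r-1}(\eta)$ if $r$ is odd, see \cite[\S38]{steenrod} and
\cite[\S12]{ms}. These classes are the restrictions of $\wbar_r(\xi_{n,k})$
and $\delta\wbar_{r-1}(\xi_{n,k})$. For odd $r$, Wu's formula gives
$d\,\wbar_{r-1}(\xi_{n,k})=\wbar_r(\xi_{n,k})=0$, and Lemma~\ref{lem:bock}
applies. So the obstruction vanishes in both cases, and $\eta$ is the sum of
a trivial bundle and a bundle $\eta'$ of rank $r-1$. The bundle
$\xi\oplus\eta'$ is stably trivial of rank $k+r>r$, and hence trivial.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $k,r\ge1$. Then $\chi_r(SG_{n,k})\le k+r+2$, with equality if
and only if $\wbar_r(\xi_{n,k})\ne0$.
\end{thm}

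\begin{proof}
The complex $X$ formed with $r+1$ in place of $r$ is $(r-1)$-connected. It
therefore receives a $\Gamma$-map from $E_r\Gamma$, and it maps equivariantly
to $\Hom(T,K_{k+r+2})$. Theorem~\ref{thm:crit} yields the inequality. If
$\wbar_r(\xi_{n,k})\ne0$, equality holds by Theorem~\ref{thm:lower}.

Suppose that $\wbar_r(\xi_{n,k})=0$, and take a $\Gamma$-map
$\ell\colon E_r\Gamma\to\St$ from Proposition~\ref{prop:bundle}. Let $Y$ be
the $(r-1)$-skeleton of $E_r\Gamma$. The action on $Y$ is free and $\lambda$
is $(r-1)$-connected, so there is a $\Gamma$-map $g\colon Y\to X$ such that
$\lambda g$ is homotopic to $\ell|Y$. Then $\lambda g$ is null-homotopic on
the boundary of every $r$-simplex of $E_r\Gamma$. By
Theorem~\ref{thm:compare}, so is $\kappa g$. Extend $\kappa g$ over one
$r$-simplex in each orbit, and over the others by equivariance. This gives a
$\Gamma$-map $E_r\Gamma\to\Hom(T,K_N)$, and Theorem~\ref{thm:crit} shows that
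$\chi_r(T)\le N=k+r+1$.
\end{proof}

\section{Vanishing of dual Stiefel--Whitney classes}\label{sec:calc}
It remains to find degrees in which $\wbar_r(\xi_{n,k})$ vanishes. For most
$k$ such degrees are given in \cite[Section~10]{sg}. We use a different
calculation, which covers all cases and produces infinitely many degrees.

\subsection{The case of an even $k$}
Work over $A=\Z_2[\alpha,\beta]$. Let $a,b,b'$ be the three non-zero linear
forms, in any order, and put
\[
D=(1+a)(1+b)(1+b')=1+d_2+d_3,\qquad\deg d_i=i.
\]
The ring $\Z_2[x,y,v]/(xy)$ embeds into $A\times A$ by sending $v$ to
$\alpha\beta$ and $(x,y)$ to $(\alpha+\beta,0)$ in the first factor and to
$(0,\alpha+\beta)$ in the second. By \eqref{eq:w2} and \eqref{eq:w3},
$\wbar_r(\xi_{n,k})$ vanishes if and only if the degree $r$ parts of the
series in the following table do.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
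&n\text{ odd}&n\text{ even}\\\hline
k=4s&D^{-s}(1+a)^{-1}&D^{-s}(1+a)^{-1}\text{ and }D^{-s}\\
k=4s-2&D^{-s}(1+a)\text{ and }D^{-s}&D^{-s}(1+a)
\end{array}
\end{equation}
We denote degree $r$ parts by a subscript. Let $P=z^4+d_2z^2+d_3z\in A[z]$,
and let $\res$ be the coefficient of $z^{-1}$ in $A((z^{-1}))$. Using
$(1+a)^{-1}=D^{-1}(1+a+bb')$ we find
\begin{align}
(D^{-s})_r&=\res\bigl(z^{r+4s-1}P^{-s}\bigr),\label{eq:r1}\\
(D^{-s}(1+a))_r&=\res\bigl(z^{r+4s-2}(z+a)P^{-s}\bigr),\label{eq:r2}\\
(D^{-s}(1+a)^{-1})_r
 &=\res\bigl(z^{r+4s+1}(z^2+az+bb')P^{-s-1}\bigr).\label{eq:r3}
\end{align}
Call a polynomial \emph{affine} if it is an $A$-linear combination of $1$ and
the powers $z^{2^i}$, $i\ge0$.

\begin{lem}\label{lem:res}
Let $f_1,f_2,f_3$ be affine and $e\ge1$. Then $\res(f_1f_2P^{-e-1})=0$. If
$e$ is not a power of~$2$, then also $\res(f_1f_2f_3P^{-e-1})=0$.
\end{lem}

\begin{proof}
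The elements $z^iP^j$ with $0\le i\le3$ and $j\ge0$ form a basis of $A[z]$.
For $0\le i\le3$ and $j\in\Z$, comparing degrees shows that $\res(z^iP^j)$ is
$1$ if $(i,j)=(3,-1)$ and $0$ otherwise. So $\res(fP^{-e-1})$ is the
coefficient of $z^3P^e$ in~$f$.

Since $P^{2^i}$ is affine and monic of degree $2^{i+2}$, we can write
$f_i=l_i+g_i(P)$ with $l_i\in Az+Az^2$ and $g_i$ affine. Expand the products.
Terms with at most one factor $l_i$ do not involve any $z^3P^j$. A product of
two or three of the $l_i$ has degree at most~$6$, so it involves $z^3P^j$
only for $j=0$. Hence $z^3P^j$ occurs in $f_1f_2$ only for $j=0$, and in
$f_1f_2f_3$ only if $j$ is $0$ or a power of~$2$.
\end{proof}

\begin{prop}\label{prop:even}
Let $r\ge1$ and $t\ge0$. We have $\wbar_r(\xi_{n,k})=0$ in each of the
following cases.
\begin{enumerate}
\item[(i)] $k=4s-2$, $s\ge2$, and $r=2^t-k$.
\item[(ii)] $k=4s$, $s$ is even or $n$ is odd, and $r=2^t-k-1$.
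\item[(iii)] $k=4s$, $s\ge3$ is odd, and $r=2^t-k+1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use \eqref{eq:table} and Lemma~\ref{lem:res}. In case (i) the numerators
in \eqref{eq:r1} and \eqref{eq:r2} are $z^{2^t}\cdot z$ and $z^{2^t}(z+a)$,
and $e=s-1\ge1$. In case (ii) the numerator in \eqref{eq:r3} is
$z^{2^t}(z^2+az+bb')$, and $e=s$. This suffices for odd~$n$. If $s$ is even,
then $D^{-s}$ is a square and vanishes in the odd degree~$r$. In case (iii)
the numerator in \eqref{eq:r1} is $z^{2^t}$, with $e=s-1$. The numerator in
\eqref{eq:r3} is $z^{2^t}\cdot z^2\cdot(z^2+az+bb')$, and $e=s$ is not a
power of~$2$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $n\ge1$ and $k\ge0$. The graph $SG_{n,k}$ is a homotopy test graph if and
only if $n=1$, or $k\le2$, or $k=4$ and $n$ is even. In every other case
$\chi_r(SG_{n,k})<k+r+2$ for infinitely many~$r$.
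\end{thm}

\begin{proof}
The listed graphs are homotopy test graphs by \cite{bk1} and
Theorem~\ref{thm:known}. In the other cases $n\ge2$, and by
Theorem~\ref{thm:main} we need infinitely many $r$ with
$\wbar_r(\xi_{n,k})=0$. For even $k$ they are provided by
Proposition~\ref{prop:even}. For $k=2j+1$ with $j\ge1$, formula \eqref{eq:w1}
gives $\wbar_r(\xi_{n,k})=\binom{r+j}{j}\alpha^r$, which is zero for
$r=2^t-j>0$.
\end{proof}

\begin{cor}\label{cor:families}
Let $k=4$ and $n\ge3$ odd, or $k=8$ and $n$ even, and let $r\ge1$. Then
$\chi_r(SG_{n,k})$ equals $k+r+1$ if this number is a power of~$2$, and
$k+r+2$ otherwise.
\end{cor}

\begin{proof}
We claim that $\wbar_r(\xi_{n,k})=0$ if and only if $k+r+1$ is a power
of~$2$. The identity
\[
(1+a)^{-1}+(1+b)^{-1}+(1+b')^{-1}=1+d_3D^{-1}
\]
gives $d_3(D^{-1})_i=a^{i+3}+b^{i+3}+(a+b)^{i+3}$. So $(D^{-1})_i=0$ if and
only if $i+3$ is a power of~$2$, a fact known from the study of oriented
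Grassmannians \cite{korbas}.

For $k=4$ the relevant series is $h=D^{-1}(1+a)^{-1}=D^{-2}(1+a+bb')$. We
have $h_{2i+1}=a\,((D^{-1})_i)^2$. Setting $a=0$ turns $h$ into $(1+b)^{-2}$,
so $h_{2i}\ne0$. Thus $h_r=0$ if and only if $r+5$ is a power of~$2$.

For $k=8$ the relevant series are $(1+a)h^2$ and $D^{-2}$. They both vanish
in degree $2i$ only if $i+5$ and $i+3$ are both powers of~$2$, which is
impossible for $i\ge0$. They both vanish in degree $r=2i+1$ if and only if
$i+5$, or equivalently $r+9$, is a power of~$2$. This proves the claim.

Now apply Theorem~\ref{thm:main}. If $k+r+1$ is a power of~$2$, then $r\ge3$
and $k+r$ is not a power of~$2$. In that case
$k+r+1=\chi_{r-1}(SG_{n,k})\le\chi_r(SG_{n,k})\le k+r+1$.
\end{proof}

\section{Final Remarks}
Theorem~\ref{thm:class} shows that the threshold in Theorem~\ref{thm:known}
can always be taken to be $n\ge2$. It cannot be lowered, as $SG_{1,k}$ is a
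complete graph.

Since $\chi_r$ is monotone in $r$, Theorem~\ref{thm:main} gives the exact
value of $\chi_r(SG_{n,k})$ unless $\wbar_{r-1}(\xi_{n,k})$ and
$\wbar_r(\xi_{n,k})$ both vanish. We have not determined how far $\chi_r$
drops during a longer run of vanishing classes. That would involve higher
homotopy groups of $\Hom(SG_{n,k},K_N)$, about which
Theorem~\ref{thm:compare} says nothing.

\begin{thebibliography}{99}

\bibitem{avoid}
K.~Adiprasito, P.~Brinkmann, A.~Padrol, P.~Pat\'ak, Z.~Pat\'akov\'a and
R.~Sanyal, \emph{Colorful simplicial depth, Minkowski sums, and generalized
Gale transforms}, arXiv:1607.00347.

\bibitem{bk1}
E.~Babson and D.~N. Kozlov, \emph{Complexes of graph homomorphisms}, Israel
J. Math. \textbf{152} (2006), 285--312.

\bibitem{bk2}
E.~Babson and D.~N. Kozlov, \emph{Proof of the Lov\'asz conjecture}, Ann. of
Math. (2) \textbf{165} (2007), 965--1007.

\bibitem{barany}
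I.~B\'ar\'any, \emph{A short proof of Kneser's conjecture}, J. Combin. Theory
Ser. A \textbf{25} (1978), 325--326.

\bibitem{braun}
B.~Braun, \emph{Symmetries of the stable Kneser graphs}, Adv. in Appl. Math.
\textbf{45} (2010), 12--14.

\bibitem{cm}
H.~S.~M. Coxeter and W.~O.~J. Moser, \emph{Generators and relations for
discrete groups}, 4th ed., Springer, 1980.

\bibitem{hh}
A.~Haefliger and M.~W. Hirsch, \emph{Immersions in the stable range}, Ann. of
Math. (2) \textbf{75} (1962), 231--241.

\bibitem{hl}
S.~Hoory and N.~Linial, \emph{A counterexample to a conjecture of Bj\"orner
and Lov\'asz on the $\chi$-coloring complex}, J. Combin. Theory Ser. B
\textbf{95} (2005), 346--349.

\bibitem{korbas}
J.~Korba\v s, \emph{The characteristic rank and cup-length in oriented
Grassmann manifolds}, Osaka J. Math. \textbf{52} (2015), 1163--1172.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J.
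Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{ms}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Princeton
University Press, 1974.

\bibitem{quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{schrijver}
A.~Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch.
Wisk. (3) \textbf{26} (1978), 454--461.

\bibitem{c5}
C.~Schultz, \emph{Small models of graph colouring manifolds and the Stiefel
manifolds $\Hom(C_5,K_n)$}, J. Combin. Theory Ser. A \textbf{115} (2008),
84--104.

\bibitem{sg}
C.~Schultz, \emph{The equivariant topology of stable Kneser graphs}, J.
Combin. Theory Ser. A \textbf{118} (2011), 2291--2318; arXiv:1003.5688.

\bibitem{paths}
C.~Schultz, \emph{Paths of homomorphisms from stable Kneser graphs},
arXiv:1006.0474.

\bibitem{steenrod}
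N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University
Press, 1951.

\end{thebibliography}

\end{document}
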